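\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\e}{{\mathrm e}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}

\title{\textsc{Simon's model with slowly fading memory:\\ an elementary proof of the phase transition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write words one after the other. Each word is new with probability $p\in(0,1)$, and otherwise copies an earlier one, position $j$ being selected with probability proportional to $j^{\alpha}$. Bertoin proved that the empirical law of the multiplicities of the words converges, and that the limit has a power tail if $p<1/(1+\alpha)$ and an exponentially small tail if $p>1/(1+\alpha)$. We give a short proof which needs neither branching processes nor functional limit theorems, and which yields almost sure convergence. It consists in following a word from one repetition to the next. This expresses the limiting tail as the mean of an explicit product, from which both regimes can be read.
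\end{abstract}

\section{Introduction}

In 1955, Simon \cite{Simon} proposed to account for the power laws observed in word frequencies by a mechanism in which a text grows by innovation and by uniform copying from its own past. Cattuto, Loreto and Servedio \cite{CLS} later biased the copying towards recent words, in order to model a memory that fades. We are concerned with the following variant, due to Bertoin \cite{Be}. Fix $p\in(0,1)$ and $\alpha>0$, and put $\bar p=1-p$. The first word $w_1$ is new. For each $r\geq 1$, independently of all earlier choices, $w_{r+1}$ is a new word with probability $p$, and is copied from position $j\in\{1,\ldots,r\}$ with probability
$$\bar p\, j^{\alpha}/s_r,\qquad\text{where}\quad s_r=1^{\alpha}+\cdots+r^{\alpha}.$$

Let $\nu_n(\ell)$ be the number of distinct words that appear exactly $\ell$ times in $w_1\ldots w_n$. For uniform copying ($\alpha=0$), the ratios $\nu_n(\ell)/(np)$ approach the Yule--Simon law, which has a power tail whatever the value of $p$. For $\alpha>0$ there is a phase transition. The following statement is Theorem 1 of \cite{Be}, except that convergence in (i) is obtained there in probability.

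\begin{theo}\label{T1}
There is a probability mass function $\varphi$ on $\N=\{1,2,\ldots\}$ such that:
\begin{enumerate}
\item[(i)] for every $\ell\geq 1$,
$$\lim_{n\to\infty}\frac{\nu_n(\ell)}{np}=\varphi(\ell)\qquad\text{a.s.},$$
\item[(ii)] if $\bar p>\alpha/(1+\alpha)$, then for some $C\in(0,\infty)$,
$$\sum_{j>k}\varphi(j)\sim Ck^{-1/(\bar p(1+\alpha)-\alpha)}\qquad\text{as }k\to\infty,$$
\item[(iii)] if $\bar p<\alpha/(1+\alpha)$, then $\sum_{j\geq1}\e^{cj}\varphi(j)<\infty$ for some $c>0$.
\end{enumerate}
\end{theo}

The proof in \cite{Be} starts from functional limit theorems for the history of one word and of a pair of words. It identifies the limit as a time-changed continuous state branching process, and then uses moment bounds for a martingale, Lamperti's transformation and a first passage formula for L\'evy processes. Baur and Bertoin \cite{BB} studied $\varphi$ further. They extended (ii) to more parameters by essentially the same argument, supplied with limit theorems for Crump--Mode--Jagers processes. They also found the exact exponential rate in (iii), and stretched exponential bounds at criticality.

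Our proof stays in discrete time. We show directly from the definition of the model that $\sum_{j>k}\varphi(j)=\E(R_k)$, where $R_k$ is a product of $k$ explicit factors built from a random walk. Then (ii) follows by dominated convergence, and (iii) by Markov's inequality. Beyond textbook facts such as the strong law of large numbers, we use only the bounded differences inequality, which is recalled below.

Several ingredients have antecedents. The formula for the tail is equivalent to Proposition 3.1 of \cite{BB}, obtained there through branching processes (see the end of Section 4), and the ratio $H_k/T_k^{\alpha}$ in Section 2 is what \cite{Be} calls the attraction of a word. For $\alpha=0$, exponential approximations of the waiting times between repetitions appear in Pachon, Polito and Sacerdote \cite{PPS}. The encoding of a string by a forest is standard (see Section 5 of \cite{BB}), and so is the use of bounded differences in preferential attachment, which goes back to Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{BRST}. The simplification lies in passing straight from the string to the product, and from the product to its asymptotics.

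Section 2 reduces the counting problem to the repetition times of a single word and finds their limit $R_k$. Section 3 describes $R_k$ for large $k$, and Section 4 deduces Theorem \ref{T1}.

\section{Word counts and repetition times}

For $k\geq0$, let $M_n(k)=\sum_{\ell>k}\nu_n(\ell)$ be the number of distinct words that appear more than $k$ times in $w_1\ldots w_n$. We first observe that only its mean matters. The bounded differences inequality \cite[Lemma 1.2]{McD} states that if $X$ is a function of at most $n$ independent variables, and if modifying any one of them changes $X$ by at most $d$, then
$$\PP(|X-\E(X)|\geq x)\leq 2\exp\left(-2x^2/(nd^2)\right)\qquad\text{for all }x>0.$$

\begin{lemma}\label{L1}
For every $k\geq 0$, we have $n^{-1}\big(M_n(k)-\E(M_n(k))\big)\to0$ a.s.
\end{lemma}

\begin{proof}
Let $J_i$ be the position from which $w_i$ is copied, with $J_i=0$ if $w_i$ is new. These variables are independent. Joining $i$ to $J_i$ whenever $J_i\neq0$ produces a forest on $\{1,\ldots,n\}$, and $M_n(k)$ is the number of its trees with more than $k$ vertices. Deleting or inserting an edge changes this number by at most $1$, so modifying one $J_i$ changes it by at most $2$. A deviation of $\delta n$ from the mean thus has probability at most $2\e^{-\delta^2n/2}$, and the Borel--Cantelli lemma applies.
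\end{proof}

To compute the mean, we follow one word. Conditionally on $w_j$ being new, let $T^j_0=j$, and let $T^j_k$ be the position of the $k$-th repetition of $w_j$, with $T^j_k=\infty$ if there is none. In order to describe the limit of these times, set
$$b=\frac{\alpha}{\bar p(1+\alpha)},$$
so that cases (ii) and (iii) of Theorem \ref{T1} correspond to $b<1$ and $b>1$. Take independent standard exponential variables $\epsilon_1,\epsilon_2,\ldots$, and define for $k\geq 0$
\begin{equation}\label{E:R}
S_k=\epsilon_1+\cdots+\epsilon_k,\qquad Y_k=(k-bS_k)^+,\qquad
R_k=\prod_{i=1}^k\left(\frac{Y_i}{1+Y_{i-1}}\right)^{1/\alpha}.
\end{equation}
In particular $Y_0=0$ and $R_0=1$. Since $Y_i\leq 1+Y_{i-1}$, the sequence $(R_k)$ is non-increasing, with values in $[0,1]$.

\begin{lemma}\label{L2}
For every $k\geq0$, $j/T^j_k$ converges in distribution to $R_k$ as $j\to\infty$.
\end{lemma}

\begin{proof}
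We omit the superscript $j$ and write $H_k=T_0^{\alpha}+\cdots+T_k^{\alpha}$. When $T_{k-1}\leq r<T_k$, the conditional probability that $w_{r+1}=w_j$, given the first $r$ words, is $\bar pH_{k-1}/s_r$. Hence, given $T_0,\ldots,T_{k-1}$ with $T_{k-1}<\infty$, the probability that $T_k$ exceeds an integer $t$ is
$$F_k(t)=\prod_{T_{k-1}\leq r<t}\left(1-\frac{\bar pH_{k-1}}{s_r}\right).$$
We may therefore construct these times, for all $j$ at once, by setting recursively
$$T_k=\inf\{t\in\N:\ -\ln F_k(t)\geq\epsilon_k\},$$
with $T_k=\infty$ if $T_{k-1}=\infty$. We fix the values of the $\epsilon_i>0$ and prove by induction on $k$ that, as $j\to\infty$,
\begin{equation}\label{E:ind}
j/T_k\to R_k,\qquad\text{and}\qquad H_k/T_k^{\alpha}\to1+Y_k\quad\text{if }R_k>0.
\end{equation}

This is clear for $k=0$; assume it for $k-1$. If $R_{k-1}=0$, then $j/T_k\leq j/T_{k-1}\to0=R_k$. Suppose then that $R_{k-1}>0$, and put $T=T_{k-1}$ and $a=1+Y_{k-1}$. Thus $T$ is finite for large $j$, $T\to\infty$, and $H_{k-1}\sim aT^{\alpha}$. As $s_r\sim r^{1+\alpha}/(1+\alpha)$, the factors in $F_k$ tend to $1$ uniformly, and for every $x\in(0,1)$,
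$$-\ln F_k(\lfloor T/x\rfloor)\sim\bar p(1+\alpha)\,aT^{\alpha}\sum_{T\leq r<\lfloor T/x\rfloor}r^{-1-\alpha}\longrightarrow\frac ab\,(1-x^{\alpha}).$$
The left-hand side is at least $\epsilon_k$ if and only if $T/T_k\geq x$. For large $j$, the latter inequality therefore holds if $x^{\alpha}<1-b\epsilon_k/a$, and fails if $x^{\alpha}>1-b\epsilon_k/a$. Consequently
$$\left(\frac{T_{k-1}}{T_k}\right)^{\alpha}\longrightarrow\frac{(a-b\epsilon_k)^+}{a}=\frac{Y_k}{1+Y_{k-1}},$$
where we used that $a=k-bS_{k-1}$ when $R_{k-1}>0$. This gives $j/T_k\to R_k$. If moreover $R_k>0$, then
$$\frac{H_k}{T_k^{\alpha}}=1+\frac{H_{k-1}}{T_{k-1}^{\alpha}}\left(\frac{T_{k-1}}{T_k}\right)^{\alpha}\longrightarrow1+Y_k,$$
and \eqref{E:ind} is proved.
\end{proof}

\section{A product along a random walk}

In the regime $b<1$, we shall compare $R_k$ with the product obtained by replacing each $S_i$ by its mean $i$. An upper bound on $R_k$ only requires control of the deviations of $S_i$ below $i$, for which we have
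\begin{equation}\label{E:mgf}
\E\left(\e^{t(i-S_i)}\right)=\left(\frac{\e^t}{1+t}\right)^i\leq\e^{it^2/2}\qquad\text{for all }t\geq0.
\end{equation}

\begin{lemma}\label{L3}
The variable $V=\sum_{i\geq1}i^{-2}(i-S_i)^+$ satisfies $\E(\e^{tV})<\infty$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $\kappa=\sum_{i\geq 1}i^{-3/2}$. Jensen's inequality for the weights $i^{-3/2}/\kappa$, the bound $\e^{x^+}\leq1+\e^x$ and \eqref{E:mgf} give
$$\E(\e^{tV})\leq\sum_{i\geq1}\frac{i^{-3/2}}{\kappa}\,\E\left(\exp\left(t\kappa\,(i-S_i)^+/\sqrt i\right)\right)\leq1+\e^{t^2\kappa^2/2}.\qedhere$$
\end{proof}

\begin{lemma}\label{L4}
Suppose $b<1$ and put $m=1-b$. Then $k^{b/m}R_k^{\alpha}$ converges a.s.\ to a variable $L$ with $\PP(L>0)>0$. Moreover, there is a constant $K<\infty$ such that
$$k^{b/m}R_k^{\alpha}\leq K\e^{V/m^2}\qquad\text{for all }k\geq1.$$
\end{lemma}

\begin{proof}
Since $b/m=1/m-1$, shifting the denominators in \eqref{E:R} yields
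\begin{equation}\label{E:fact}
k^{b/m}R_k^{\alpha}=\frac{1+Y_k}{k}\times\left(k^{1/m}\prod_{i=1}^k\frac{mi}{1+mi}\right)\times\prod_{i=1}^kQ_i,
\end{equation}
where
$$Q_i=\frac{Y_i}{1+Y_i}\cdot\frac{1+mi}{mi}=1+\frac{Y_i-mi}{mi\,(1+Y_i)}\geq 0.$$
The first factor in \eqref{E:fact} is at most $2$, and tends to $m$ a.s.\ by the law of large numbers. The second is deterministic and tends to $\Gamma(1+1/m)$, by Gauss's product formula for the Gamma function.

For the third, note that $Y_i-mi=\max(b(i-S_i),-mi)$. If $Y_i\leq mi$, then $Q_i\leq1$, and otherwise $Q_i\leq1+(i-S_i)/(mi)^2$. Hence $Q_1\cdots Q_k\leq\e^{V/m^2}$, which proves the bound. Next, since $Y_i\sim mi$, we have a.s.
$$|Q_i-1|=O\left(i^{-2}|S_i-i|\right).$$
This is a.s.\ summable, because $\E|S_i-i|\leq\sqrt i$. So the product of the $Q_i$ converges absolutely, and \eqref{E:fact} tends a.s.\ to
$$L=\Gamma(1/m)\prod_{i\geq1}Q_i.$$

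By absolute convergence, $L>0$ a.s.\ on the event that no $Q_i$ vanishes, that is, on $\{i-bS_i>0\text{ for all }i\geq1\}$. This event has positive probability. Indeed, the random walk $(i-bS_i)_{i\geq0}$ tends to $+\infty$, so it attains its minimum for a last time. For some deterministic $r$, the walk thus stays strictly above its value at time $r$ forever after with positive probability, and this probability does not depend on $r$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We define
$$\varphi(\ell)=\E(R_{\ell-1})-\E(R_{\ell})\geq0\qquad\text{for }\ell\geq1.$$

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Each $w_j$ with $j\geq2$ is new with probability $p$. Counting words according to the position where they first appear, we get
$$\frac{\E(M_n(k))}{np}=\frac1n\sum_{j=1}^n\PP(T^j_k\leq n)+O(1/n)=\int_0^1\PP\left(T_k^{\lceil un\rceil}\leq n\right)\dd u+O(1/n).$$
For $j=\lceil un\rceil$, the event in the integral reads $j/T^j_k\geq j/n$, and $j/n\to u$. By Lemma \ref{L2}, the integrand tends to $\PP(R_k\geq u)$ unless $u$ is one of the at most countably many atoms of the law of $R_k$. Dominated convergence and Lemma \ref{L1} now show that
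$$\lim_{n\to\infty}\frac{M_n(k)}{np}=\int_0^1\PP(R_k\geq u)\,\dd u=\E(R_k)\qquad\text{a.s.}$$
As $\nu_n(\ell)=M_n(\ell-1)-M_n(\ell)$, this is the convergence in (i). Finally, $(k+1)M_n(k)\leq n$ forces $\E(R_k)\to0$. Hence
\begin{equation}\label{E:tail}
\sum_{j>k}\varphi(j)=\E(R_k)\qquad\text{for all }k\geq0,
\end{equation}
and the case $k=0$ shows that $\varphi$ has total mass $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Here $b<1$. With $m=1-b$, put
$$\gamma=\frac{b}{\alpha m}=\frac1{\bar p(1+\alpha)-\alpha}.$$
By Lemma \ref{L4}, $k^{\gamma}R_k$ converges a.s.\ to $L^{1/\alpha}$ and is bounded by $K^{1/\alpha}\e^{V/(\alpha m^2)}$, which is integrable by Lemma \ref{L3}. Thus \eqref{E:tail} and dominated convergence give
$$\lim_{k\to\infty}k^{\gamma}\sum_{j>k}\varphi(j)=\E(L^{1/\alpha})\in(0,\infty).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Here $b>1$. For $k\geq 1$, we have $R_k\leq1$, and $R_k=0$ unless $S_k<k/b$. By \eqref{E:tail}, Markov's inequality and the equality in \eqref{E:mgf} with $t=b-1$,
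$$\sum_{j>k}\varphi(j)\leq\PP\big(k-S_k>(1-1/b)k\big)\leq\left(\frac{\e^{t/b}}{1+t}\right)^k=\e^{-c_0k},$$
where $c_0=\ln b-1+1/b>0$. Any $c\in(0,c_0)$ has the required property.
\end{proof}

\begin{rem}
The rate $c_0$ is the one found in \cite{Be}. It cannot be improved, by Theorem 4.1(ii) of \cite{BB}.
\end{rem}

We end by relating \eqref{E:tail} to the branching process approach. Let $N$ be the Poisson process with jump times $S_1,S_2,\ldots$, and let $\rho=b/\alpha$. On the event $\{R_k>0\}$, integrating between consecutive jumps gives
$$R_k=\exp\left(-\rho\int_0^{S_k}\frac{\dd t}{1+N(t)-bt}\right).$$
So \eqref{E:tail} is the representation of the two-parameter Yule--Simon law in Proposition 3.1 of \cite{BB}. There it comes from a time change of a branching process, while Lemma \ref{L2} exhibits the same variable in the string itself, as the limiting ratio between the positions of the first appearance and of the $k$-th repetition of a word.

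\end{document}
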